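\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\sfL{\mathsf L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wh}{Wh}
\newcommand\St{\mathrm{St}}
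\newcommand\cusp{\mathrm{cusp}}
\newcommand\sph{\mathrm{sph}}

\begin{document}

\title[A Paley--Wiener theorem for $G/U_P$]{A Paley--Wiener theorem for the Schwartz space of parabolic basic affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=MU_P$ be a parabolic subgroup of a split reductive group $G$ over a non-archimedean local field, and let $X_P=G/U_P$. Braverman and Kazhdan used their asymptotic Hecke algebra to define a space $\cS(X_P)=\cJ(G)\cdot\cS_c(X_P)$. They studied its $M$-cuspidal part and conjectured that the whole space is stable under $\cJ(M)$ and under normalized intertwining operators. The definition of $\cJ(G)$ involves a sign, and both signs are in use. We settle the conjecture for both.

(a) With the sign in the definition that accompanies the conjecture, it holds for all $G$ and $P$. This follows from a spectral description of $\cS(X_P)$.

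(b) With the other sign, it holds on a direct summand containing the cuspidal and the spherical parts, and the statement about intertwining operators holds for $GL(n)$. However, stability under $\cJ(M)$ fails for $GL(4)$, and stability under intertwining operators fails for $SO(7)$ in every normalization.

We also compute the spherical part and prove that the $\cJ$-version of the Jacquet functor is exact.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Notation}
Let $F$ be a non-archimedean local field with integers $\mathcal O$, uniformizer $\kappa$ and residue field of order $q$. Let $\mathbf G$ be a split connected reductive group with split maximal torus $\mathbf T$. Put $G=\mathbf G(F)$, $T=\mathbf T(F)$ and $K_0=\mathbf G(\mathcal O)$. All Levi and parabolic subgroups contain $T$. For Levi subgroups $L\subset H$, let $\cP^H(L)$ be the set of parabolic subgroups $R=LU_R$ of $H$, and put $\cP(L)=\cP^G(L)$. We write $\bar R$ for the opposite parabolic, and $i_R$, $r_R$ for normalized induction and restriction. Induced representations consist of functions with $f(glu)=\delta_R(l)^{-1/2}\om(l)^{-1}f(g)$, where $\delta_R(l)=|\det \mathrm{Ad}(l)|_{\mathfrak u_R}|$. Restriction to $K_0\cap H$ realizes all $i_R(\om\chi)$ on one space, as $\chi$ runs over the torus $\Psi(L)$ of unramified characters.

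Fix a Weyl-invariant inner product on $X^*(\mathbf T)\otimes\mathbb R$. Let $\Sigma(R)\subset X^*(\mathbf L)\otimes\mathbb R$ be the set of reduced roots of the connected center of $L$ in $U_R$. For an irreducible representation $\om$ of $L$, define $\nu(\om)\in X^*(\mathbf L)\otimes\mathbb R$ by requiring that $\om\otimes|\cdot|^{-\nu(\om)}$ have unitary central character. The Hecke algebra and the Harish-Chandra Schwartz algebra are denoted by $\cH(G)\subset\cC(G)$.

\subsection{Functions on $X_P$}
Fix $P\in\cP(M)$ and put $X_P=G/U_P$. For a function $\phi$ on $X_P$ and $k\in K_0$, set $\phi_k(m)=\delta_P(m)^{1/2}\phi(km)$. Among the functions fixed by some open subgroup of $G$, let $\cS_c(X_P)$ and $\cC(X_P)$ consist of those with all $\phi_k$ in $\cH(M)$ and in $\cC(M)$ respectively. Their completion for the norm $(\int_{K_0}\|\phi_k\|^2dk)^{1/2}$ is $L^2(X_P)$. The algebra $\cC(G)$ acts on it on the left, and $\cC(M)$ acts on the right by $(\phi h)_k=\phi_k*h$.

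For $\phi\in\cC(X_P)$ and a tempered representation $\sigma$ of $M$ we define
$$
\hat\phi(\sigma):\sigma\to i_P\sigma,\qquad (\hat\phi(\sigma)v)(k)=\sigma(\phi_k)v .
$$
For $\phi\in\cS_c(X_P)$ this makes sense for all smooth $\sigma$, and it is functorial in $\sigma$.

\subsection{The algebras $\cJ^\pm(G)$ and the spaces $\cS^\pm(X_P)$}
Let $\eps=\pm$ be a sign. We say that $R\in\cP^H(L)$ is \emph{adapted} to $\om$ if $\eps(\nu(\om),\alpha)\ge0$ for all $\alpha\in\Sigma(R)$. Following \cite{BK2,BK3}, let $\cJ^\eps(G)$ consist of those $f\in\cC(G)$ with the following property. For every $R=LU_R$ and every irreducible tempered $\tau$ of $L$, the function $\chi\mapsto i_R(\tau\chi)(f)$ extends rationally to $\Psi(L)$, and it is regular at each $\chi$ to which $R$ is adapted. Put
$$
\cS^\eps(X_P)=\cJ^\eps(G)\cdot\cS_c(X_P).
$$

\noindent{\bf Warning.} The definition in \cite[\S3.5]{BK3} requires regularity where $\chi^{-1}$ is positive. With the usual induction functor this gives $\cJ^-$. The corank one calculation and the spherical conjecture in \cite[\S5, \S7.2]{BK3} correspond to $\cJ^+$, which is also the algebra of \cite{Su,Da2}. Inversion on $G$ exchanges the two algebras, but it also turns $G/U_P$ into $U_P\backslash G$. So the two signs lead to different problems, and we treat both.

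\subsection{The conjecture of Braverman and Kazhdan}
Suppose given unitary $G\times M$-isomorphisms $\Phi_{P,P'}:L^2(X_P)\to L^2(X_{P'})$, for $P,P'\in\cP(M)$, with $\Phi_{P',P''}\Phi_{P,P'}=\Phi_{P,P''}$. Put $\cS'(X_P)=\sum_{P'}\Phi_{P',P}\cS_c(X_{P'})$. The main theorem of \cite{BK3} (Theorem 1.7 there) concerns $M$-cuspidal parts. It states that $\cS'(X_P)_\cusp=\cS(X_P)_\cusp$ and that the $\Phi_{P,P'}$ identify these spaces. For the whole space, \cite[Conjecture 1.8]{BK3} predicts:
\begin{itemize}
\item[(C1)] $\cS(X_P)$ is stable under the right action of $\cJ(M)$;
\item[(C2)] $\cS'(X_P)\subset\cS(X_P)$;
\item[(C3)] $\Phi_{P,P'}\cS(X_P)=\cS(X_{P'})$.
\end{itemize}
Since $\Phi_{P,P'}$ commutes with $\cJ(G)$, (C2) for all $P\in\cP(M)$ is equivalent to (C3) for all $P,P'\in\cP(M)$.

In Section \ref{S:int} we fix, for each sign, normalized operators $\Phi_{R,R'}(\om):i_R\om\to i_{R'}\om$ and the resulting operators $\Phi_{P,P'}$. These are the ones meant unless we say otherwise.

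\begin{Def}\label{D:T}
Let $\cT^\eps(X_P)$ be the space of $\phi\in\cC(X_P)$ with the following property. For every $L\subset M$, every irreducible square-integrable $\om$ of $L$ and every $R\in\cP(L)$, the operator
$$
\Phi_{(R\cap M)U_P,R}(\om\chi)\circ\hat\phi\big(i_{R\cap M}(\om\chi)\big):\ i_{R\cap M}(\om\chi)\to i_R(\om\chi)
$$
is a rational function of $\chi$, regular at each $\chi$ to which $R$ is adapted.
\end{Def}

For either sign $\cT^\eps(X_P)$ contains $\cS^\eps(X_P)$ and satisfies the analogues of (C1)--(C3) (Lemma \ref{L:formal}). Our main result is the following.

\begin{Thm}\label{T:minus}
Let $\eps=-$. For all $G$ and $P$ we have $\cS^-(X_P)=\cT^-(X_P)$. Hence {\upshape(C1)}, {\upshape(C2)} and {\upshape(C3)} hold. Moreover $\cS'(X_P)_\cusp=\cS^-(X_P)_\cusp$.
\end{Thm}

A subscript $0$ will denote the direct summand which corresponds, in the Plancherel decomposition, to representations induced from \emph{cuspidal} representations of arbitrary Levi subgroups $L\subset M$. The $M$-cuspidal part is the case $L=M$.

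\begin{Thm}\label{T:plus}
Let $\eps=+$.
\begin{enumerate}
\item For all $G$ and $P$ we have $\cS^+(X_P)_0=\cT^+(X_P)_0$. Hence {\upshape(C1)--(C3)} hold on this summand. Moreover $\cS'(X_P)_\cusp=\cS^+(X_P)_\cusp$.
\item For $G=GL(n)$, {\upshape(C2)} and {\upshape(C3)} hold for the intertwining operators normalized by Whittaker functionals, and $\cT^+(X_P)=\cS^+(X_P)\cdot\cJ^+(M)$.
\item For $G=GL(4)$ and $M=GL(2)\times GL(2)$, {\upshape(C1)} is false.
\item Let $\operatorname{char}F=0$, $G=SO(7)$ and $M=GL(1)\times GL(2)$. There are $P,P'\in\cP(M)$ such that no unitary $G\times M$-isomorphism $L^2(X_P)\to L^2(X_{P'})$ maps $\cS^+(X_P)$ onto $\cS^+(X_{P'})$. Thus {\upshape(C2)} and {\upshape(C3)} are false for every normalization.
\end{enumerate}
\end{Thm}

The next theorem deals with two further questions from \cite[\S7]{BK3}. Let $\Sat_M$ be the Satake isomorphism onto the spherical Hecke algebra $\cH_\sph(M)$, and let $\mathfrak u^\vee$ be the nilradical of the parabolic subalgebra dual to $P$. Define $f_P$ by
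\begin{equation}\label{E:fP}
(f_P)_k=\sum_{i\ge0}q^{-i}\Sat_M[\Sym^i\mathfrak u^\vee]\qquad(k\in K_0).
\end{equation}

\begin{Thm}\label{T:further}
\begin{enumerate}
\item The $K_0\times(K_0\cap M)$-invariants in $\cS^+(X_P)$ form a free $\cH_\sph(M)$-module with generator $f_P$. Those in $\cS^-(X_P)$ have compact support.
\item Let $\operatorname{char}F=0$. For either sign, the functors $\pi\mapsto\pi\otimes_{\cJ^\eps(G)}\cT^\eps(X_P)$ and $\sigma\mapsto\cT^\eps(X_P)\otimes_{\cJ^\eps(M)}\sigma$ on non-degenerate modules are exact.
\end{enumerate}
\end{Thm}

For $\eps=+$, part (1) is \cite[Conjecture 7.3]{BK3}, with the twists by $\delta_P^{1/2}$ and $q^{-i}$ made explicit. For $\eps=-$, Theorem \ref{T:minus} identifies the first functor in (2) with the Jacquet functor proposed in \cite[\S7.1]{BK3}.

\subsection{Earlier work}
The space $\cS'(X_P)$ for a Borel subgroup, and its spherical part, were studied in \cite{BK1}. The idea of working near a character with a parabolic adapted to it is taken from \cite[\S6]{BK3}, but no result of \cite{BK3} is used. The description of $\cJ(G)$ by invariants on each block, its completions and its simple modules are due to Suzuki \cite[\S4]{Su}; for the Iwahori part see also \cite{BKK,Da1}. Section \ref{S:local} extends that description to $\cT(X_P)$. The main new step is Proposition \ref{P:main}, which shows that compactly supported functions generate $\cT(X_P)$ under the left action alone. Results quoted from the literature are labelled as Claims. We omit $\eps$ from the notation when it is fixed.

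\section{Tempered representations and the space $\cC(X_P)$}

A \emph{point} of a Levi subgroup $H$ is a pair $\xi=(L,\om)$, where $L\subset H$ and $\om$ is an irreducible essentially square-integrable representation of $L$. It is \emph{unitary} if $\nu(\om)=0$. A \emph{block} of $H$ is a class of points under $H$-conjugation and unramified twists. Every irreducible tempered representation is a summand of $i_R\om$ for a unitary point, which is unique up to conjugacy \cite[III.4.1]{Wa}. So in the definition of $\cJ(G)$ it suffices to take $\tau$ square-integrable.

Let $I_{R,R'}(\om):i_R\om\to i_{R'}\om$ be given by integration over $U_{R'}\cap U_{\bar R}$, where the intersection of this group with $K_0$ has volume $1$.

\begin{Claim}[{\cite[IV.1--IV.3]{Wa}}]\label{C:I}
For $\om\ne0$ of finite length, $I_{R,R'}(\om\chi)$ is rational in $\chi$, functorial in $\om$, and compatible with conjugation and with induction in stages. It is non-zero wherever it is regular. If $(L,\om)$ is a point, then:
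\begin{enumerate}
\item $I_{R,R''}=I_{R',R''}I_{R,R'}$ whenever $\Sigma(R)\cap\Sigma(R'')\subset\Sigma(R')$.
\item $i_R(\om\chi)$ is irreducible for generic $\chi$, so $I_{R',R}I_{R,R'}$ is a rational scalar. At unitary points $I_{R',R}$ is adjoint to $I_{R,R'}$.
\item $I_{R,R'}$ is regular at $\om$ if $(\nu(\om),\alpha)>0$ for all $\alpha\in\Sigma(R)\setminus\Sigma(R')$. For cuspidal $\om$ it suffices that these numbers be non-zero.
\end{enumerate}
\end{Claim}

An element $x\in K_0\cap H$ normalizing $T$, together with an isomorphism $u:{}^x\om\to\om'$, gives an isomorphism $i_R\om\to i_{xRx^{-1}}\om'$, $f\mapsto uf(\cdot\,x)$. We call it a \emph{translation}.

\begin{Claim}[{\cite[VII--VIII]{Wa}}]\label{C:PW}
The map $f\mapsto(i_R\om)(f)$ identifies $\cC(H)$, topologically, with the space of families of endomorphisms of the $i_R\om$, indexed by unitary points and $R\in\cP^H(L)$, which
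\begin{enumerate}
\item are bi-invariant under some compact open subgroup,
\item are smooth in the unitary twist,
\item commute with translations and with the operators $I_{R,R'}$.
\end{enumerate}
Only finitely many blocks have vectors fixed by a given compact open subgroup.
\end{Claim}

Apply this to each $\phi_k$. It follows that $\phi\mapsto\hat\phi$ identifies $\cC(X_P)$ with the space of families of maps $i_S\om\to i_Pi_S\om=i_{SU_P}\om$, $S\in\cP^M(L)$, which satisfy (1)--(3) for the unitary points, translations and intertwining operators of $M$. The Plancherel formula for $M$ expresses $\|\phi\|^2$ as an integral of the squared Hilbert--Schmidt norms of the $\hat\phi(\sigma)$. In this decomposition
\begin{equation}\label{E:act}
\widehat{f\phi h}(\sigma)=(i_P\sigma)(f)\,\hat\phi(\sigma)\,\sigma(h)\qquad(f\in\cC(G),\ h\in\cC(M)).
\end{equation}
In particular $\cC(X_P)$ is a bimodule, and it is the direct sum of its components over the blocks of $M$.

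\subsection{Fixing a level}
Let $K\subset K_0$ be a principal congruence subgroup. For a representation $V$ of a Levi subgroup $H$ we write $V^K$ for $V^{K\cap H}$. For our algebras and bimodules, a subscript $K$ denotes invariants on both sides.

\begin{Claim}[{\cite[\S\S2--3]{BD}}]\label{C:BD}
The representations of $H$ generated by $V^K$ form a finite product of Bernstein components, which $V\mapsto V^K$ identifies with the category of $\cH_K(H)$-modules. Parabolic induction preserves this factor and its complement. The center of $\cH_K(H)$ is the ring of regular functions on the variety of cuspidal supports of these components.
\end{Claim}

In particular the right $K\cap M$-invariants in $\cS_c(X_P)=i_P\cH(M)$ are generated over $G$ by $\cS_{c,K}(X_P)$. Hence $\cS_K(X_P)=\cJ_K(G)\cS_{c,K}(X_P)$.

For $R\in\cP^H(L)$, evaluation at representatives in $K_0\cap H$ gives a functorial isomorphism
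\begin{equation}\label{E:sum}
(i_RV)^K=\bigoplus_{(K\cap H)\backslash H/R}V^K .
\end{equation}
For $\phi\in\cS_{c,K}(X_P)$, the functions $\phi_k$ at the representatives of $K\backslash G/P$ are arbitrary elements of $\cH_K(M)$. So if $v\in\sigma^K$ generates the subrepresentation $\sigma'\subset\sigma$, then
\begin{equation}\label{E:span}
\{\hat\phi(\sigma)v\mid\phi\in\cS_{c,K}(X_P)\}=(i_P\sigma')^K .
\end{equation}

\section{Intertwining operators}\label{S:int}

\subsection{The corank one case}
Let $(L,\om)$ be a point and $\alpha$ a reduced root. Let $L_\alpha\supset L$ be the Levi subgroup in which $L$ has corank one and reduced roots $\pm\alpha$. Let $I_\alpha$ be the intertwining operator of $L_\alpha$ from the parabolic with root $\alpha$ to the opposite one, and put $j_\alpha=I_{-\alpha}I_\alpha$.

The set of isomorphism classes of unramified twists of $\om$, taken modulo $\Psi(L_\alpha)$, is a torsor under a one-dimensional torus. Choose a coordinate $z\in\CC^\times$ on it such that $\log|z|$ is a negative multiple of $(\nu,\alpha)$, where $\nu=\nu(\om\chi)$. It is unique up to rotation. The order of $I_\alpha$ and the scalar $j_\alpha$ depend only on $z$.

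\begin{Lem}\label{L:norm}
There is a unique rational function $r_\alpha(z)$ with $0<r_\alpha(0)<\infty$ such that $\Phi_\alpha=r_\alpha^{-1}I_\alpha$ is unitary for $|z|=1$, and is regular and non-zero wherever $\eps(\nu,\alpha)\le0$. Moreover $\Phi_{-\alpha}\Phi_\alpha=1$.
\end{Lem}

\begin{proof}
Write $p^*(z)=\overline{p(1/\bar z)}$. Choose a rational function $p$ such that $pI_\alpha$ is regular and non-zero at every $z\in\CC^\times$. On the unit circle, $pI_\alpha$ composed with its adjoint is the scalar $a=pp^*j_\alpha$. So $a$ is finite and positive there, and $a=a^*$. Choose $b$ whose divisor on $\CC^\times$ is the part of the divisor of $a$ lying in the region $\eps(\nu,\alpha)>0$. Then $a/bb^*$ is a monomial which is positive on the circle, hence a positive constant. Rescale $b$ so that $a=bb^*$. Now $r_\alpha=cz^nb/p$ works for suitable $n$ and $|c|=1$.

The ratio of two solutions has modulus $1$ on the circle and has no zeros or poles on one closed half of $\CC^\times$. By reflection it has none on $\CC^\times$. So it is a monomial, and its value at $0$ shows that it is $1$.

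Finally, $r_\alpha^*$ satisfies the conditions for $-\alpha$ by Claim \ref{C:I}(2), and $r_\alpha r_\alpha^*=j_\alpha$.
\end{proof}

This is a variant of the usual construction of normalizing factors by factoring the Plancherel density, cf.\ \cite[Theorem 2.1]{Ar1}. For $\eps=-$ the regularity condition says that $r_\alpha$ has no zeros or poles in the positive chamber, as in \emph{loc.\ cit.}

\subsection{The general case}
For $R,R'\in\cP^H(L)$ put
$$
\Phi_{R,R'}=\Big(\prod_{\alpha\in\Sigma(R)\setminus\Sigma(R')}r_\alpha^{-1}\Big)I_{R,R'} .
$$
By Claim \ref{C:I}(1) this is a product of operators induced from the $\Phi_\alpha$, one for each $\alpha\in\Sigma(R)\setminus\Sigma(R')$. Together with $\Phi_{-\alpha}\Phi_\alpha=1$, this gives $\Phi_{R',R''}\Phi_{R,R'}=\Phi_{R,R''}$ for adjacent $R',R''$, and hence for all triples. The operators are compatible with induction in stages. They commute with translations by the uniqueness in Lemma \ref{L:norm}. That lemma also gives:
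\begin{equation}\label{E:adapted}
\text{if $R'$ is adapted to $\om$, then $\Phi_{R,R'}$ is regular at $\om$.}
\end{equation}
If $R$ is adapted too, then $\Phi_{R,R'}(\om)$ is invertible. At unitary points it is unitary.

For $P,P'\in\cP(M)$ we define $\Phi_{P,P'}:\cC(X_P)\to\cC(X_{P'})$ by
$$
\widehat{\Phi_{P,P'}\phi}\,(i_S\om)=\Phi_{SU_P,SU_{P'}}(\om)\,\hat\phi(i_S\om).
$$
The right side satisfies the conditions of Claim \ref{C:PW}. These operators extend to unitary $G\times M$-isomorphisms of the $L^2$-spaces, and $\Phi_{P',P''}\Phi_{P,P'}=\Phi_{P,P''}$.

\begin{Lem}\label{L:formal}
The space $\cT(X_P)$ is a $(\cJ(G),\cJ(M))$-bimodule containing $\cS_c(X_P)$. We have $\Phi_{P,P'}\cT(X_P)=\cT(X_{P'})$ and $\cT(X_G)=\cJ(G)$.
\end{Lem}

\begin{proof}
If $R$ is adapted, so is $R\cap M$. Hence the bimodule property follows from \eqref{E:act}. The inclusion of $\cS_c(X_P)$ follows from \eqref{E:adapted}. The operator in Definition \ref{D:T} is the same for $\phi$ and for $\Phi_{P,P'}\phi$. For $P=G$ it is $i_R(\om\chi)(\phi)$.
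\end{proof}

\section{The local structure of $\cT(X_P)$}\label{S:local}

\subsection{Description by invariants}
Fix $K$, and write $\cT_K=\cT_K(X_P)$ and $\cS_K=\cS_K(X_P)$. Only points with $\om^K\ne0$ matter. Take a point $\xi=(L,\om)$ of $M$ and put $A=\CC[\Psi(L)]$, with the universal character of $L$. For $H\supset L$ and $R\in\cP^H(L)$, let $V_R=i_R(\om\otimes A)^K$. This is a free $A$-module of finite rank. Identify the generic fibers of the $V_R$ by means of the $\Phi_{R,R'}$, and put
$$
\cV^H=\sum_{R\in\cP^H(L)}V_R .
$$
By \eqref{E:adapted}, the localization of $\cV^H$ at $\chi$ equals that of $V_R$ for any $R$ adapted to $\om\chi$. Such an $R$ always exists, so $\cV^H$ is projective.

Let $\Gamma^H$ be the finite group of transformations $\chi\mapsto\eta\cdot w\chi$ of $\Psi(L)$, where $w\in\mathrm{Norm}_H(L)/L$ and ${}^w\om\simeq\om\eta$. Its orbits are the $H$-conjugacy classes of points in the block. A translation attached to $\gamma\in\Gamma^H$ gives a semilinear automorphism $[\gamma]$ of $\cV^H$. It is defined up to a constant, and for $\gamma\in\Gamma^M$ we use the same translation data for $M$ and $G$. So $\Gamma^M$ acts on $\Hom_A(\cV^M,\cV^G)$.

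By Claim \ref{C:PW} and Definition \ref{D:T}, we have a finite decomposition
\begin{equation}\label{E:T}
\cT_K=\bigoplus_{\text{blocks of }M}\Hom_A(\cV^M,\cV^G)^{\Gamma^M}.
\end{equation}
Indeed, compatibility with intertwining operators says that $\hat\phi$ is a single map of generic fibers. Compatibility with translations says that this map is invariant. The condition in Definition \ref{D:T} says that it is regular everywhere. For $P=G$ we obtain $\cJ_K(G)=\bigoplus\End_A(\cV^G)^{\Gamma^G}$, the sum being over blocks of $G$.

Let $\mathfrak m\subset A$ be the ideal of $\chi=1$. The \emph{$n$-jet} of $t\in\cT_K$ at $\xi$ is its image in $\Hom_A(\cV^M,\cV^G)\otimes_AA/\mathfrak m^n$. The $1$-jet is called the \emph{value}. Jets at $M$-conjugate points determine each other. Let $Z$ be the center of $\cH_K(M)$.

\begin{Lem}\label{L:krull}
Let $\mathcal B\subset\cT_K$ be a $Z$-submodule and $t\in\cT_K$. Suppose that for every $n$ and every finite set of points, some element of $\mathcal B$ has the same $n$-jets as $t$ at these points. Then $t\in\mathcal B$.
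\end{Lem}

\begin{proof}
On each block $Z$ acts through a homomorphism $Z\to A^{\Gamma^M}$. It corresponds to the map sending $\chi$ to the cuspidal support of $\om\chi$, which is finite. So $\cT_K$ is a finitely generated $Z$-module.

Let $\mathfrak b\subset Z$ be an ideal of finite codimension. Then $\mathfrak bA$ has finite codimension in $A$. So there are $n$ and finitely many points such that an element of $\cT_K$ with zero $n$-jets at these points lies in $\bigoplus\mathfrak b\Hom_A(\cV^M,\cV^G)$. Averaging over $\Gamma^M$ shows that it lies in $\mathfrak b\cT_K$. Thus $t\in\mathcal B+\mathfrak b\cT_K$ for all $\mathfrak b$. Now apply Krull's intersection theorem to $\cT_K/\mathcal B$.
\end{proof}

\subsection{Jets as matrices}\label{SS:jets}
Put $\nu=\nu(\om)$. For $H\supset L$, let $H_\nu\subset H$ be the Levi subgroup whose roots are those orthogonal to $\nu$. Let $Q_H\in\cP^H(H_\nu)$ be the parabolic whose unipotent radical has the roots $\beta$ with $\eps(\nu,\beta)>0$. Put
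$$
N=M_\nu,\qquad Q=(P\cap G_\nu)\,U_{Q_G}\in\cP(N),
$$
so that $Q\cap M=Q_M$. Choose $S\in\cP^N(L)$ and set
$$
\rho_n=i_S(\om\otimes A/\mathfrak m^n),\qquad E_n=\text{the image of $\cH_K(N)$ in $\End(\rho_n^K)$}.
$$
Since $\nu\in X^*(\mathbf N)\otimes\mathbb R$, the representation $\rho_1$ is a twist of a unitary one, hence semisimple. Therefore $E_1=\prod_\tau\End(\tau^K)$, where $\tau$ runs over the classes of irreducible summands of $\rho_1$. The kernel of $E_n\to E_1$ is nilpotent.

The parabolic $SU_Q$ is adapted to $\om$. So an $n$-jet at $\xi$ is a map $(i_{Q_M}\rho_n)^K\to(i_Q\rho_n)^K$. By \eqref{E:sum} it is a rectangular matrix with entries in $\End_A(\rho_n^K)$.

\begin{Prop}\label{P:jets}
The $n$-jets at $\xi$ of elements of $\cT_K$ form the space $\Mat(E_n)$ of all matrices with entries in $E_n$. Jets at finitely many pairwise non-conjugate points of $M$ can be prescribed independently.
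\end{Prop}

\begin{proof}
By \eqref{E:T}, the Chinese remainder theorem and averaging, jets at non-conjugate points are independent. For the same reason, a jet at $\xi$ occurs if and only if it is invariant under the stabilizer $\Gamma^M_\xi=\{w\mid{}^w\om\simeq\om\}$.

Such a $w$ fixes $\nu$. The stabilizer of $\nu$ in the Weyl group of $M$ is the Weyl group of $N$, so $\Gamma^M_\xi=\Gamma^N_\xi$. On $i_Q\rho_n$ the operator $[w]$ is a translation by an element of $K_0\cap N$, followed by $i_Q(\Phi_{wSw^{-1},S})$. The same holds on $i_{Q_M}\rho_n$. Thus $[w]$ acts diagonally in \eqref{E:sum}, by the operator $[w]$ on $\rho_n^K$. So a matrix is invariant if and only if its entries lie in $E'=\End_A(\rho_n^K)^{\Gamma^N_\xi}$.

It remains to show that $E'=E_n$. Neither algebra changes when $\om$ is twisted by an unramified character of $N$, so we may assume that $\xi$ is unitary. By the first paragraph, applied to the group $N$, the algebra $E'$ is the space of $n$-jets of $\cJ_K(N)\subset\cC_K(N)$. At a unitary point, the $n$-jet is a continuous linear map from $\cC_K(N)$ to a finite-dimensional space. Hence the dense subalgebra $\cH_K(N)\subset\cJ_K(N)$ has the same image as $\cC_K(N)$.
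\end{proof}

Taking $P=G$ and $n=1$ we obtain the following, cf.\ \cite[\S4]{Su}.

\begin{Cor}\label{C:simple}
Let $S\in\cP^{G_\nu}(L)$, and let $\pi\subset i_S\om$ be an irreducible subrepresentation. Then $(i_{Q_G}\pi)^K$ is a simple $\cJ_K(G)$-submodule of the fiber of $\cV^G$ at $\xi$.
\end{Cor}

\section{Proof of Theorems \ref{T:minus} and \ref{T:plus}(1)}

Call a point $(L,\om)$, or its block, \emph{good} if $\eps=-$ or $\om$ is cuspidal. By Claim \ref{C:I}(3), at a good point $I_\alpha$ is regular and non-zero whenever $\eps(\nu,\alpha)<0$. So is $\Phi_\alpha$. Therefore:
\begin{itemize}
\item[$(*)$] If $\xi$ is good and $\eps(\nu,\alpha)<0$ for all $\alpha\in\Sigma(R)\setminus\Sigma(R')$, then $I_{R,R'}$ is regular at $\om$, and $\Phi_{R,R'}(\om)$ is a non-zero multiple of $I_{R,R'}(\om)$.
\end{itemize}

The next lemma uses the standard exponent argument from the Langlands classification. For that classification, the geometric lemma, Casselman's criterion and second adjointness we refer to \cite[VI--VII]{Re}.

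\begin{Lem}\label{L:socle}
Let $\xi=(L,\om)$ be a good point of $H$. Let $\Pi$ be the set of irreducible summands of the representation of $H_\nu$ induced from $\om$.
\begin{enumerate}
\item For $\tau\in\Pi$, the representation $i_{Q_H}\tau$ has a unique irreducible subrepresentation $\sfL(\tau)$. It is the image of $I_{\bar Q_H,Q_H}(\tau)$.
\item Let $D$ be a representation of $H_\nu$ of finite length with constituents in $\Pi$. Every irreducible subrepresentation of $i_{Q_H}D$ equals $\sfL(\tau)$ for an irreducible subrepresentation $\tau\subset D$.
\item Among good points, $\sfL(\tau)$ determines $\xi$ up to $H$-conjugacy.
\end{enumerate}
\end{Lem}

\begin{proof}
For $V$ of finite length, let $r^\nu V$ be the direct summand of $r_{Q_H}V$ whose constituents $\tau'$ have $\nu(\tau')=\nu$. The functor $r^\nu$ is exact. We claim that $r^\nu i_{Q_H}\tau=\tau$.

Choose a Borel subgroup in $Q_H$. The layers of $r_{Q_H}i_{Q_H}\tau$ in the geometric lemma are indexed by minimal double coset representatives $w$, and the layer for $w=1$ is $\tau$. A constituent $\tau'$ of the layer for $w$ satisfies
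$$
(\nu(\tau'),\nu)=(w\nu,\nu)+(w\mu,\nu),
$$
where $\nu+\mu$ is the exponent of a constituent of a standard Jacquet module of $\tau$. If $\om$ is cuspidal, then $\mu=0$. In general $\mu$ is a non-negative combination of positive roots of $H_\nu$, by Casselman's criterion, and $w$ keeps these roots positive. For $\eps=-$ the vector $\nu$ is antidominant, so $(w\mu,\nu)\le0$. For $w\ne1$ we have $w\nu\ne\nu$, so in both cases $(\nu(\tau'),\nu)<(\nu,\nu)$. This proves the claim.

By Frobenius reciprocity $r^\nu$ is non-zero on each non-zero subrepresentation of $i_{Q_H}\tau$. So the irreducible subrepresentation $\sfL(\tau)$ is unique, and $r^\nu\sfL(\tau)=\tau$. By $(*)$ and Claim \ref{C:I}, the operator $I_{\bar Q_H,Q_H}$ is regular and non-zero at $\tau$. Its image $V$ contains $\sfL(\tau)$, and $r^\nu(V/\sfL(\tau))=0$. By second adjointness $r^\nu$ is non-zero on each non-zero quotient of $i_{\bar Q_H}\tau$. Hence $V=\sfL(\tau)$, which proves (1).

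An irreducible $V\subset i_{Q_H}D$ embeds in $i_{Q_H}\tau'$ for some constituent $\tau'$ of $D$, so $r^\nu V$ is irreducible. The adjoint map $r_{Q_H}V\to D$ factors through $r^\nu V$. So its image $\tau$ is irreducible, and $V\subset i_{Q_H}\tau$. This proves (2).

For $\eps=-$, the representation $\sfL(\tau)$ is the Langlands quotient of $i_{\bar Q_H}\tau$. It determines $(H_\nu,\tau)$, and hence $\xi$, up to conjugacy. For $\eps=+$, the point $\xi$ is the cuspidal support of $\sfL(\tau)$. This proves (3).
\end{proof}

\begin{Prop}\label{P:main}
Let $\xi_1,\dots,\xi_s$ be pairwise non-conjugate good points of $M$, and let $n\ge1$. Then $\cS_K$ and $\cT_K$ have the same image under the map of $n$-jets at $\xi_1,\dots,\xi_s$.
\end{Prop}

\begin{proof}
By Proposition \ref{P:jets} the image of $\cT_K$ is $\bigoplus_i\Mat(E_{n,i})$, where $E_{n,i}$ is attached to $\xi_i$. Let $\Lambda$ be the annihilator of the image of $\cS_K$ in the dual space. It is a finite-dimensional left $\cH_K(M)$-module. Assume that $\Lambda\ne0$, and choose a simple submodule $\Lambda_0\subset\Lambda$.

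\emph{Step 1: the dual of the space of jets is an induced module.}
Consider one point, with the notation of \S\ref{SS:jets}, and put $Y=(i_Q\rho_n)^K$. Let $C\subset\Hom_\CC(\rho_n^K,Y)$ be the space of columns with entries in $E_n$. It is a right $\cH_K(N)$-module, and $C^*$ is a quotient of $\rho_n^K\otimes Y^*$. By Claim \ref{C:BD}, we have $C^*=D^K$ for a quotient $D$ of the $N$-module $\rho_n\otimes Y^*$.

The space $\Mat(E_n)$ is a sum of copies of $C$, indexed by $(K\cap M)\backslash M/Q_M$. So by \eqref{E:sum}, $\Mat(E_n)^*$ and $(i_{Q_M}D)^K$ are the same quotient of $(i_{Q_M}\rho_n)^K\otimes Y^*$. Both quotient maps are $\cH_K(M)$-linear. Hence
$$
\Mat(E_n)^*=(i_{Q_M}D)^K\qquad\text{as $\cH_K(M)$-modules.}
$$

\emph{Step 2: $\Lambda_0$ involves only the value at one point.}
By Step 1 and Lemma \ref{L:socle}(2),(3), the module $\Lambda_0$ has non-zero projection to exactly one summand. Call the corresponding point $\xi$. Then $\Lambda_0=\sfL(\tau)^K$ for an irreducible $\tau\subset D$.

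The nilpotent ideal $\mathfrak r=\ker(E_n\to E_1)$ kills $\tau^K$. So $\tau^K\subset(C/C\mathfrak r)^*$, and
$$
C/C\mathfrak r=\bigoplus_{\tau'}\Hom_\CC\big(\tau'^K,(i_Q\tau')^K\big),
$$
the sum being over the classes of irreducible summands of $\rho_1$. Thus our submodule of $C^*$ is $\tau^K\otimes y$ for a non-zero linear form $y$ on $(i_Q\tau)^K$.

Fix an embedding $\tau\subset\rho_1$, and let $t(\tau):(i_{Q_M}\tau)^K\to(i_Q\tau)^K$ be the restriction of the value of $t$. We have shown that
$$
y(t(\tau)v)=0\qquad\text{for all } t\in\cS_K,\ v\in\sfL(\tau)^K .
$$
Take $t=f\phi$ with $f\in\cJ_K(G)$ and $\phi\in\cS_{c,K}(X_P)$. By $(*)$, the map $t(\tau)$ is a fixed non-zero multiple of $f\circ I_{Q_MU_P,Q}(\tau)\circ\hat\phi(i_{Q_M}\tau)$. So by \eqref{E:span}, $y$ vanishes on $\cJ_K(G)\Theta^K$, where
$$
\Theta=I_{Q_MU_P,Q}(\tau)\big(i_P\sfL(\tau)\big)\subset i_Q\tau .
$$

\emph{Step 3: $\Theta^K$ generates $(i_Q\tau)^K$ over $\cJ_K(G)$.}
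Put $Q'=(P\cap G_\nu)U_{\bar Q_G}$. The roots of $U_{Q'}$ not in $U_Q$ are those with $\eps(\nu,\beta)<0$. Sort them according to whether they belong to $U_{\bar P}$, $M$ or $U_P$. This gives
$$
I_{Q',Q}(\tau)=I_{Q_MU_P,Q}(\tau)\circ i_P\big(I_{\bar Q_M,Q_M}(\tau)\big)\circ I_{Q',\bar Q_MU_P}(\tau),
$$
and all factors are regular by $(*)$. The middle factor has image $i_P\sfL(\tau)$, by Lemma \ref{L:socle}(1). So $\Theta$ contains the image of $I_{Q',Q}(\tau)$.

Decompose the semisimple representation $i_{P\cap G_\nu}\tau$ of $G_\nu$ as $\bigoplus_l\pi_l$, with $\pi_l$ irreducible. By induction in stages,
$$
i_Q\tau=\bigoplus_li_{Q_G}\pi_l,\qquad I_{Q',Q}(\tau)=\bigoplus_lI_{\bar Q_G,Q_G}(\pi_l).
$$
By Lemma \ref{L:socle}(1) for $G$, the space $\Theta^K$ contains the non-zero subspace $\sfL(\pi_l)^K$ of each $(i_{Q_G}\pi_l)^K$. These are simple $\cJ_K(G)$-modules by Corollary \ref{C:simple}. Hence $\cJ_K(G)\Theta^K=(i_Q\tau)^K$. So $y=0$, a contradiction.
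\end{proof}

\subsection{End of the proof}
Let $e\in\cJ_K(G)$ be the sum of the unit elements of the good blocks. It acts on $\cT_K$ as the projection to the good blocks of $M$, and $e\cS_K\subset\cS_K$. By Proposition \ref{P:main} and Lemma \ref{L:krull}, we have $e\cS_K=e\cT_K$. Since $K$ is arbitrary,
$$
\cS^-(X_P)=\cT^-(X_P),\qquad \cS^+(X_P)_0=\cT^+(X_P)_0 .
$$
The assertions about (C1)--(C3) now follow from Lemma \ref{L:formal}.

It remains to consider a block with $L=M$ and $\om$ cuspidal. Here $\cV^M=\om^K\otimes A$, and $\Gamma^M$ consists of the twists stabilizing $\om$. So $\Gamma^M$ preserves each $V_{P'}$. The corresponding component of $\cH_K(M)$ is $\End_A(\cV^M)^{\Gamma^M}$ by \cite[\S1]{BD}. By \eqref{E:sum}, the component of $\cS_{c,K}(X_{P'})$ is then $\Hom_A(\cV^M,V_{P'})^{\Gamma^M}$. Since $\cV^G=\sum_{P'}V_{P'}$ and taking invariants is exact, these spaces span $\Hom_A(\cV^M,\cV^G)^{\Gamma^M}$. Thus $\cS'(X_P)_\cusp=\cT(X_P)_\cusp=\cS(X_P)_\cusp$ for both signs. \qed

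\section{The space $\cS^+(X_P)$ for $GL(n)$ and $SO(7)$}

In this section $\eps=+$. Let $\Wh$ be the exact functor of Whittaker coinvariants. A representation is \emph{generic} if $\Wh$ is non-zero on it. Write $\St$ for the Steinberg representation of $GL(2)$.

\begin{Claim}\label{C:Wh}
\begin{enumerate}
\item {\upshape(Rodier; see \cite[\S1]{CS}.)} For $G=GL(n)$, $G=SO(7)$ and their Levi subgroups there are isomorphisms of functors $\theta_P:\Wh\circ\, i_P\to\Wh$. Also $\dim\Wh(\pi)\le1$ for irreducible $\pi$.
\item {\upshape(\cite[\S9]{Ze}, \cite{JS}.)} Let $(L,\om)$ be a point of a product of general linear groups. Then $\om$ is generic, and $i_R\om$ is irreducible if the point is unitary. If $R$ is adapted to $\om$, every non-zero subrepresentation of $i_R\om$ is generic.
\end{enumerate}
\end{Claim}

\subsection{Proof of Theorem \ref{T:plus}(2)}\label{SS:GL}
Let $G=GL(n)$. The $A$-module $\Wh(i_R(\om\otimes A))$ is free of rank one, so $\Wh(\Phi_\alpha)$ is a rational function. Where $(\nu,\alpha)\le0$, the operator $\Phi_\alpha$ is regular and non-zero, and its target is induced from an adapted parabolic. By Claim \ref{C:Wh}(2), $\Wh(\Phi_\alpha)$ is regular and non-zero there. The same applies to its inverse $\Wh(\Phi_{-\alpha})$ where $(\nu,\alpha)\ge0$. Hence
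\begin{equation}\label{E:unit}
\Wh(\Phi_{R,R'})\text{ is a unit of $A$ for all }R,R'.
\end{equation}
Put $c_{P,P'}=\theta_{P'}\Wh(\Phi_{P,P'})\theta_P^{-1}$. On each block of $M$ this is a unit of $A$, and it is $\Gamma^M$-invariant because $\theta$ is natural. So the operators
$$
\Phi^{\rm Wh}_{P,P'}=c_{P,P'}^{-1}\Phi_{P,P'}
$$
also identify the spaces $\cT(X_P)$, and they satisfy the composition law. When $\theta_P$ is given by the Jacquet integral, they are Shahidi's normalized operators, which are unitary \cite[\S3.1]{Sh}. The argument below works for any choice of the $\theta_P$.

We must show that $\mathcal B_{P'}=\Phi^{\rm Wh}_{P',P}\cS_K(X_{P'})\subset\cT_K$ does not depend on $P'$. By Lemma \ref{L:krull}, it suffices to take a linear form $\lambda$ depending on finitely many jets, and to show that its vanishing on $\mathcal B_{P'}$ does not depend on $P'$.

Write $\lambda(t)=y(t\,v)$ with $v\in X^K$ and $y\in(Y^K)^*$. Here $X=\bigoplus i_{Q_M}\rho_m$ and $Y=\bigoplus i_Q\rho_m$, for some $m$ and some finite list of points with repetitions allowed. For $\phi\in\cS_{c,K}(X_{P'})$, the jet of $\Phi^{\rm Wh}_{P',P}\phi$ is $a_{P'}\circ\hat\phi(X)$ for a $G$-map $a_{P'}:i_{P'}X\to Y$. By our normalization, the map
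$$
a=\Wh(a_{P'})\circ\theta_{P'}^{-1}:\ \Wh(X)\to\Wh(Y)
$$
is independent of $P'$.

Let $X'\subset X$ be generated by $v$. Let $Y'\subset Y$ be the subrepresentation such that $Y'^K$ is the largest $\cJ_K(G)$-submodule killed by $y$. By \eqref{E:span}, $\lambda$ kills $\mathcal B_{P'}$ if and only if the map $i_{P'}X'\to Y/Y'$ is zero.

By Claim \ref{C:Wh}(2) and Corollary \ref{C:simple}, all composition factors of $Y^K$ over $\cJ_K(G)$ have the form $(i_R\om)^K$ with $R$ adapted to $\om$. So $Y/Y'$ is filtered by such representations $i_R\om$, and its non-zero subrepresentations are generic. Therefore $i_{P'}X'\to Y/Y'$ is zero if and only if $a$ induces the zero map $\Wh(X')\to\Wh(Y/Y')$. This condition does not involve $P'$. This proves (C3), and hence (C2).

Now let $\mathcal B=\cS_K\cJ_K(M)$. By Proposition \ref{P:jets} for the group $M$, the jets of $\cJ_K(M)$ at non-conjugate points form the product of the full matrix algebras over the corresponding rings $E_m$. By Lemma \ref{L:krull} and Nakayama's lemma, it suffices to show that $\mathcal B$ takes all values at any single point. These values form a sub-bimodule of $\Hom_\CC((i_{Q_M}\rho_1)^K,(i_Q\rho_1)^K)$. This $(\cJ_K(G),\cJ_K(M))$-bimodule is simple, by Claim \ref{C:Wh}(2) and Corollary \ref{C:simple}. The sub-bimodule is non-zero by \eqref{E:span} and \eqref{E:unit}. So $\mathcal B=\cT_K$. \qed

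\subsection{Proof of Theorem \ref{T:plus}(3)}
Let $G=GL(4)$ and $M=GL(2)\times GL(2)$. Put $\Delta=|\cdot|^{1/2}\times|\cdot|^{-1/2}$, which contains $\St$. The representations $\sigma_1=\St\otimes\Delta$ and $\sigma_2=\Delta\otimes\St$ are induced, from adapted parabolics, from points $\xi_1$ and $\xi_2$ in different blocks of $M$. These points are conjugate in $G$. So the fibers of $\cV^G$ at both are identified with the same $\cJ_K(G)$-module $\pi^K$, where $\pi=|\cdot|^{1/2}\times\St\times|\cdot|^{-1/2}$.

The values of $t\in\cT_K$ at these points are maps $t_i:\sigma_i^K\to\pi^K$. For $t\in\cS_{c,K}(X_P)$ we have $t_i=a_i\circ\hat t(\sigma_i)$, where $a_i:i_P\sigma_i\to\pi$ is a $G$-map. By \eqref{E:unit}, $\Wh(a_i)$ is an isomorphism.

Both $\sigma_i$ contain $\tau=\St\otimes\St$, and $i_P\tau$ is irreducible and generic. So both $a_i$ are non-zero on $i_P\tau$. Since $\dim\Wh(\pi)=1$, we have $\dim\Hom_G(i_P\tau,\pi)=1$. Thus $a_1=c\,a_2$ on $i_P\tau$ for a constant $c$, and
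\begin{equation}\label{E:rel}
t_1|_{\tau^K}=c\cdot t_2|_{\tau^K}
\end{equation}
for all $t\in\cS_{c,K}(X_P)$. The action of $\cJ_K(G)$ preserves \eqref{E:rel}, so it holds on $\cS_K$.

By \eqref{E:span}, there is $t\in\cS_{c,K}(X_P)$ with $t_1|_{\tau^K}\ne0$. Let $h\in\cJ_K(M)$ be the unit element of the block of $\xi_1$. Then $(th)_1=t_1$ and $(th)_2=0$. So $th$ violates \eqref{E:rel}, and $th\notin\cS^+(X_P)$. \qed

\medskip
For the second counterexample we need the theory of the $R$-group.

\begin{Claim}[{\cite{Si}, \cite[\S2]{Ar2}}]\label{C:R}
Let $\operatorname{char}F=0$, and let $\xi=(L,\om)$ be a unitary point of $H$. The reflections in the roots $\alpha$ for which $j_\alpha$ has a pole at $\om$ generate a normal subgroup $W^0$ of $\Gamma^H_\xi$. The operators $[w]$ with $w\in W^0$ are scalar on $i_R\om$. The operators $[w]$, for $w$ in a set of representatives of $\Gamma^H_\xi/W^0$, form a basis of $\End_H(i_R\om)$.
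\end{Claim}

\subsection{Proof of Theorem \ref{T:plus}(4)}
We write $\rtimes$ for induction in odd orthogonal groups, and $\St'$ for the Steinberg representation of $SO(3)$. We first check that $\St\rtimes1$ is a sum $\tau_1\oplus\tau_2$ of two irreducible representations of $SO(5)$, while the representation $\St\rtimes\St'$ of $SO(7)$ is irreducible.

In both cases the group $\Gamma^H_\xi$ has order $2$. To compute $j_\alpha$, embed the inducing representation in an unramified principal series with exponent $x$. Then $j_\alpha$ is the product, over the roots $\beta$ of $T$ in the unipotent radical, of
$$
\frac{(1-q^{-1-u})(1-q^{-1+u})}{(1-q^{-u})(1-q^{u})},\qquad u=\langle x,\beta^\vee\rangle .
$$
For real $u$ this factor has a double pole at $0$ and simple zeros at $\pm1$. For $\St|\det|^s\rtimes1$ we have $x=(s+\frac12,s-\frac12)$, and the values of $u$ are $2s+1$, $2s$, $2s-1$. So there is no pole at $s=0$. For $\St|\det|^s\rtimes\St'$ we have $x=(s+\frac12,s-\frac12,\frac12)$, and the additional values are $s+1$, $s$, $s$, $s-1$. So there is a pole at $s=0$. Both assertions now follow from Claim \ref{C:R}.

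Let $M=GL(1)\times GL(2)$, and use coordinates $(s_1,s_2)$ for $|\cdot|^{s_1}\otimes\St|\det|^{s_2}$. Let $\xi=(M,\om)$ be the point $(\frac12,0)$. Let $P$, $P_1$, $P'$ correspond to the chambers $s_2>-s_1>0$, $s_2>s_1>0$ and $s_1>s_2>0$. Then $P'$ is adapted to $\om$, and $\Phi_{P,P'}(\om)=\Phi_{P_1,P'}(\om)\Phi_{P,P_1}(\om)$ is a composition
$$
\St\times|\cdot|^{-1/2}\rtimes1\ \to\ \St\times|\cdot|^{1/2}\rtimes1\ \to\ |\cdot|^{1/2}\times\St\rtimes1 .
$$
By Lemma \ref{L:norm}, each arrow is induced from a non-zero map in corank one. For the first arrow this is a map of representations of $SO(3)$, with image $\St'$. The second arrow is an isomorphism, because $\St\times|\cdot|^{1/2}$ is irreducible \cite[Theorem 9.7]{Ze}. So the image of $\Phi_{P,P'}(\om)$ is the irreducible generic representation $\St\rtimes\St'$.

The target is $(|\cdot|^{1/2}\rtimes\tau_1)\oplus(|\cdot|^{1/2}\rtimes\tau_2)$, and it has only one generic constituent. So the image lies in one of the two summands. The $K$-invariants of each summand are stable under $\cJ_K(G)$, by Corollary \ref{C:simple}. Therefore the values at $\xi$ of $\cS_K(X_P)$ form a \emph{non-zero proper} subspace of $\Hom_\CC(\om^K,(i_{P'}\om)^K)$. On the other hand, the values of $\cS_{c,K}(X_{P'})$ fill this space.

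Suppose that a unitary $G\times M$-isomorphism $\Phi'$ maps $\cS(X_{P'})$ onto $\cS(X_P)$. On the block of $\xi$, the space $L^2(X_P)$ is a direct integral of representations of $G\times M$ which are almost everywhere irreducible and pairwise inequivalent. So there $\Phi'=c\,\Phi_{P',P}$ for a measurable scalar function $c$. It is rational, since $\Phi'$ maps $\cS_c(X_{P'})$ into $\cT(X_P)$. It is regular at $\xi$, since some element of $\cS_{c,K}(X_{P'})$ has non-zero value there. Hence the values of $\cS_K(X_P)$ at $\xi$ are $c(\xi)$ times those of $\cS_K(X_{P'})$. They form either the zero space or the whole space, a contradiction. \qed

\section{The spherical part and the Jacquet functor}

\subsection{Proof of Theorem \ref{T:further}(1)}
By the spherical Plancherel formula \cite{Ma}, a spherical $\phi\in\cC(X_P)$ is supported on the block of $(T,1)$. This block is good, so $\phi\in\cS(X_P)$ if and only if $\phi\in\cT(X_P)$. The transform $\hat\phi$ sends the normalized spherical vector for $M$ to $s(\chi)$ times the one for $G$. Here $s$ is an arbitrary smooth function of unitary $\chi$, invariant under the Weyl group $W_M$, and it determines $\phi$.

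Put $z_\beta=\chi(\beta^\vee(\kappa))$. By the Gindikin--Karpelevich formula, $I_\beta$ multiplies the spherical vector by $(1-q^{-1}z_\beta)/(1-z_\beta)$. Using Claim \ref{C:I}(3), one checks that the conditions of Lemma \ref{L:norm} are satisfied by
$$
r_\beta=\frac{1-q^{-1}z_\beta}{1-z_\beta}\quad(\eps=-),\qquad r_\beta=\frac{q^{-1}-z_\beta}{1-z_\beta}\quad(\eps=+).
$$
For $\eps=-$ the operators $\Phi$ preserve normalized spherical vectors. So $\phi\in\cT^-(X_P)$ if and only if $s$ is regular everywhere, that is, $\phi\in\cS_c(X_P)$.

For $\eps=+$ the condition is that, for each $\chi$ and each Borel subgroup $R$ adapted to it, the function
$$
s\cdot\prod_{\beta\text{ in }U_P,\ \beta\notin\Sigma(R)}\frac{1-q^{-1}z_\beta}{q^{-1}-z_\beta}
$$
is regular at $\chi$. For $\beta\notin\Sigma(R)$ we have $|z_\beta|\ge1$, so $q^{-1}-z_\beta\ne0$. For $\beta\in\Sigma(R)$ we have $|z_\beta|\le1$, so $1-q^{-1}z_\beta\ne0$. Hence the condition says that
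$$
s\cdot\prod_{\beta\text{ in }U_P}(1-q^{-1}z_\beta)\in\CC[\Psi(T)]^{W_M}=\cH_\sph(M).
$$
The function $s=\prod_{\beta\text{ in }U_P}(1-q^{-1}z_\beta)^{-1}$ corresponds to \eqref{E:fP}. \qed

\subsection{Proof of Theorem \ref{T:further}(2)}
By Claim \ref{C:BD}, on $K$-invariants the two functors are given by tensoring with $\cT_K$ over $\cJ_K(G)$ and over $\cJ_K(M)$. So it suffices to show that $\cT_K$ is projective over each of these algebras. By \eqref{E:T}, on each block the algebra and the module are finite over the central subring $A^{\Gamma^G}$, respectively $A^{\Gamma^M}$. Thus projectivity may be checked after completion at its maximal ideals.

By Proposition \ref{P:jets}, the completions of $\cJ_K(M)$ and $\cT_K$ at a point of $M$ consist of square and of rectangular matrices over $\varprojlim E_n$. This proves projectivity on the right.

For the left side, let $\hat A$ be the completion of $A$ at a point $\xi$, and let $V$ and $U$ be the fibers of $\cV^G$ and $\cV^M$. After rescaling, the operators $[w]$ define an action of a finite central extension $\tilde\Gamma$ of $\Gamma^G_\xi=\Gamma^{G_\nu}_\xi$. Let $\tilde\Gamma^M$ be the preimage of $\Gamma^M_\xi$. By averaging, the completions of $\cV^G$ and $\cV^M$ are equivariantly isomorphic to $\hat A\otimes V$ and $\hat A\otimes U$. The completion of $\cJ_K(G)$ is $\hat\cJ=(\hat A\otimes V\otimes V^*)^{\tilde\Gamma}$. The completion of $\cT_K$ is a sum, over the $M$-classes of points $\xi$ in one $G$-class, of the modules
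$$
(\hat A\otimes V\otimes U^*)^{\tilde\Gamma^M}=\big(\hat A\otimes V\otimes\Ind_{\tilde\Gamma^M}^{\tilde\Gamma}U^*\big)^{\tilde\Gamma}.
$$

Apply Claim \ref{C:R} to $G_\nu$, after twisting $\xi$ to a unitary point. The preimage $\tilde W^0$ of $W^0$ acts on $V$ by a character $\vartheta$. By the linear independence in that Claim, every irreducible representation of $\tilde\Gamma$ on which $\tilde W^0$ acts by $\vartheta$ occurs in $V$.

Put $B=\hat A^{W^0}$, so that $\hat\cJ=(B\otimes V\otimes V^*)^{\tilde\Gamma}$. By Chevalley's theorem, $\hat A$ is equivariantly the tensor product of $B$ with the finite-dimensional space of $W^0$-harmonic polynomials. So our module is a finite sum of modules $(B\otimes V\otimes X)^{\tilde\Gamma}$, with $X$ an irreducible representation of $\tilde\Gamma$. Such a module is zero unless $\tilde W^0$ acts on $X$ by $\vartheta^{-1}$. In that case $X$ is a summand of $V^*$, so the module is a summand of $\hat\cJ$. \qed

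\section{Some further questions}

Theorem \ref{T:plus} shows that the quotient $\cT^+(X_P)/\cS^+(X_P)$ can be non-zero, and that it is supported on the blocks with non-cuspidal $\om$. We have not determined it in general. Since $\cT^+(X_P)$ has all the conjectured properties, it seems the better candidate for the $K$-theoretic description of Iwahori-fixed vectors suggested in \cite[\S7]{BK3}. It would be interesting to obtain such a description from the model of Lusztig's ring in \cite{BKK}.

\end{document}
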